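# Exact particle-hole form factors of the 1D Bose gas for finite entropy states

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the density correlations of the repulsive Lieb–Liniger gas in finite entropy eigenstates. Summing the soft modes exactly, we obtain thermodynamic form factors in closed form for any number of particle-hole pairs. They correct those proposed by De Nardis and Panfil: the back-flow becomes complex and solves a nonlinear integral equation. For every coupling, and every analytic filling function with Gaussian decay that stays below 1/2, we prove that the particle-hole expansion converges to the thermodynamic limit of the dynamic correlation function. For larger fillings it determines that limit by analytic continuation. We check the result at low density, small momentum and strong coupling.

## 1 Introduction

The Bethe Ansatz supplies the eigenstates of the Lieb–Liniger gas [1] and the matrix elements of the density between them. A dynamic correlation function also requires a sum over intermediate states. This sum is hardest when the state being probed has finite entropy, as do thermal states and the steady states reached after a quench.

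De Nardis and Panfil [2] proposed to write its thermodynamic limit as an expansion in the number of particle-hole pairs. They evaluated the form factor on a regularly spaced representative state and multiplied it by an entropy factor to account for the neighbouring states, the *soft modes*. The proposal gives the expected small momentum limit [3] and led to a thermodynamic bootstrap program [4].

Its treatment of the soft modes is, however, an assumption. Granet and Essler [5] found that the contribution of a fixed number of pairs diverges with the volume and depends on the representative state; see also [6]. They noted that no expansion in dressed excitations had been established at finite entropy. Explicit results at all distances and times have been obtained through order $1/c^2$ [5] and at low density [7].

Several ingredients of such an expansion exist. Kozlowski, Maillet and Slavnov [8] derived the long-distance expansion of the static thermal correlator, assuming convergence of their starting series. We use two of their tools, which come from [9]: the extraction of Cauchy determinants and Lagrange resummation. Nonlinear equations like ours govern their correlation lengths. They also appear in Slavnov's long-time asymptotics [10], in thermal form factor series for spin chains [11], and in a recent conjecture for thermal damping rates [12]. For free fermions the same complex phase shift underlies the effective form factor method [13].

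Our main result is formula (3.19) for the thermodynamic form factors, together with a proof that their expansion (3.21) converges and is exact. It holds at any coupling for fillings below 1/2, and for any microscopic arrangement of the rapidities.

### 1.1 Structure of the article

Section 2 recalls the model. Section 3 derives the form factors and states the theorem. Section 4 supplies the estimates that complete the proof. Section 5 examines limiting cases.

## 2 1D Bose gas

We consider $N$ bosons on a ring of length $L$, with
$$H=-\sum_j\partial_{x_j}^2+2c\sum_{j<l}\delta(x_j-x_l),\qquad c>0. \tag{2.1}$$
Let $\theta(\lambda)=2\arctan(\lambda/c)$ and $K=\theta'$. With a boundary twist $\kappa=e^{i\beta}$ the Bethe equations are
$$L\mu_j+\sum_l\theta(\mu_j-\mu_l)=2\pi I_j+\beta . \tag{2.2}$$
Equivalently $\mathfrak a_\mu(\mu_j)=1$, where
$$\mathfrak a_\mu(w)=(-1)^{N-1}\kappa^{-1}e^{iLw}\prod_l e^{i\theta(w-\mu_l)} .$$
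The Gaudin determinant is $G_\mu=\det[\delta_{jl}d_j-K(\mu_j-\mu_l)]$, with $d_j=L+\sum_lK(\mu_j-\mu_l)$. The averaging state $|\lambda\rangle$ is untwisted, so $\mathfrak a_\lambda$ has $\kappa=1$.

For two sets $z,h$ of equal size, put $\mathsf C(z,h)=\det[1/(z_j-h_l)]$ and $\sigma(f)=\sum_j[f(z_j)-f(h_j)]$. Define
$$V_\pm(w)=e^{\sigma(\log(w-\cdot\pm ic))},\qquad r(w)=e^{-\sigma(\log(w-\cdot))},\qquad Z(w)=\kappa\,e^{i\sigma(\theta(\cdot-w))}=\kappa\frac{V_+(w)}{V_-(w)},$$
$$W=e^{-\sigma\otimes\sigma(\log(y-y'+ic))}=\prod_{j,l}\frac{(z_j-h_l+ic)(h_l-z_j+ic)}{(z_j-z_l+ic)(h_j-h_l+ic)} . \tag{2.3}$$
The four quantities in (2.3) depend only on $\sigma$. They are unchanged when a common element is removed from $z$ and $h$. Let also
$$X(z,h)=\frac1{z-h}-\frac1{z-h-ic},\qquad Y(z,h)=\frac1{z-h}-\frac1{z-h+ic}.$$

Slavnov's scalar product [14] and the Gaudin–Korepin norm [15] give, for normalized states and $(z,h)=(\mu,\lambda)$,
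$$|\langle\mu|\lambda\rangle|^2=\frac{W}{G_\mu G_\lambda}\prod_j\frac{-1}{\mathfrak a_\lambda(\mu_j)}\;\Big(\det\big[\mathfrak a_\lambda(\mu_j)X(\mu_j,\lambda_l)-Y(\mu_j,\lambda_l)\big]\Big)^2 . \tag{2.4}$$

We work with the generating function
$$Q_L(\beta)=\sum_\mu|\langle\mu|\lambda\rangle|^2e^{\sigma(g)},\qquad g(y)=ixy-ity^2,\quad \operatorname{Im}t<0 .$$
Let $P$ denote the total momentum. Integration by parts gives $|P_\mu-P_\lambda|\,|\langle\mu|\lambda\rangle|=|\kappa-1|\,|\langle\mu|\hat\rho(0)|\lambda\rangle|$. Hence the density correlation function is
$$C_L(x,t)=\sum_{\mu\ \text{untwisted}}|\langle\mu|\hat\rho(0)|\lambda\rangle|^2e^{\sigma(g)}=-\lim_{\beta\to0}\beta^{-2}\partial_x^2Q_L(\beta). \tag{2.5}$$

### 2.1 Thermodynamic limit

For a root density $\rho$, let $D=\int\rho$, $2\pi\rho_t=1+K*\rho$ and $\vartheta=\rho/\rho_t$. We write $\hat K$ for convolution with $K/2\pi$, which is a probability density. We assume, for some $\tau_0>0$:

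**(A)** $L^{-1}\sum_j\delta_{\lambda_j}$ converges weakly to $\rho$, and $L^{-1}\sum_je^{\tau_0\lambda_j^2}$ stays bounded.

**(B)** $\vartheta$ is analytic in a strip around $\mathbb R$, where $|\vartheta(\lambda)|\le Ce^{-\tau_0(\operatorname{Re}\lambda)^2}$.

We take $0<\tau=-\operatorname{Im}t<\tau_0$. This loses no spectral information. The function $C_L$ is the Fourier transform of the positive measure $e^{-\tau\omega}S_L(k,\omega)$, so by Lévy's continuity theorem its limit determines the dynamic structure factor.

Below, $C$ and $b$ denote positive constants independent of $L$, of the rapidities and of their number. They are uniform for small complex $\beta$ and for $x$ in compact subsets of $\mathbb C$.

## 3 Thermodynamic limit of the form factor sum

### 3.1 Spectral sum

We first derive a time-dependent version of the series of [8, 9]. Let $\gamma$ consist of the lines $\mathbb R\pm i\delta$, oriented counterclockwise, with $\delta\le c/8$. Since $|e^{i\theta(w)}|\le1$ for $\operatorname{Im}w\ge0$,
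$$|\mathfrak a_z(z_j)|^{\pm1},\ |\mathfrak a_\lambda(z_j)|^{\pm1}\le Ce^{-L\delta}\qquad\text{for }\operatorname{Im}z_j=\pm\delta, \tag{3.1}$$
wherever the other $z_l$ lie between the lines.

The left-hand sides of (2.2) define a diffeomorphism of $\mathbb R^N$ with Jacobian $G_\mu$ [15], and (2.4) vanishes when two $\mu_j$ coincide. Poisson summation over the $I_j$ therefore gives real integrals containing $\prod_j\mathfrak a_z(z_j)^{n_j}$, with $n_j\in\mathbb Z$. Move $z_j$ up if $n_j\ge0$ and down otherwise, and sum the geometric series. This replaces
$$\sum_\mu \frac1{G_\mu}\quad\text{by}\quad\frac1{N!}\oint_\gamma\prod_j\frac{dz_j}{2\pi(\mathfrak a_z(z_j)-1)} .$$
The result is analytic in $\beta$ near zero.

Expand both determinants in (2.4). Write $X_k=X(z_j,\lambda_k)$, $Y_k=Y(z_j,\lambda_k)$ and $\Omega_k=ZX_k-Y_k$. Since $\mathfrak a_\lambda=Z\mathfrak a_z$, the variable $z_j$ carries the factor
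$$-\frac{(\mathfrak a_\lambda X_k-Y_k)(\mathfrak a_\lambda X_l-Y_l)}{\mathfrak a_\lambda(\mathfrak a_z-1)}=\Big(\frac1{\mathfrak a_\lambda}-1\Big)Y_kY_l+B_{kl},$$
$$B_{kl}=Y_kY_l-ZX_kX_l-\frac{\Omega_k\Omega_l}{Z(\mathfrak a_z-1)} . \tag{3.2}$$
By (3.1) the remaining factors are analytic in $z_j$ between the lines. The first term is therefore a pure residue: it sets $z_j=\lambda_k$ with weight $\delta_{kl}d_k$. Doing this for each variable in turn gives the exact formula
$$Q_L=\frac{\prod_kd_k}{G_\lambda}\sum_{h\subset\lambda}\frac{I_L(h)}{\prod_{\lambda_k\in h}d_k},$$
$$I_L(h)=\frac1{m!}\oint_\gamma\frac{d^mz}{(2\pi)^m}\,We^{\sigma(g)}\sum_{\pi,\pi'\in S_m}\operatorname{sgn}(\pi\pi')\prod_jB_{\pi(j)\pi'(j)}(z_j). \tag{3.3}$$
Here $m=|h|$, and $X,Y,\sigma$ now refer to the sets $z,h$.

At fixed $m$, $I_L$ tends to the function $I$ obtained by replacing $1/(\mathfrak a_z-1)$ with $-1$ on the upper line and $0$ on the lower line. In section 4.3 we prove that, for large $L$ and any fixed $\tau'\in(\tau,\tau_0)$,
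$$|I_L(h)|,\ |I(h)|\le Ce^{-bm^{5/4}}\prod_je^{\tau'h_j^2}. \tag{3.4}$$
We have $d_k/L\to2\pi\rho_t(\lambda_k)$ uniformly and $G_\lambda/\prod d_k\to\operatorname{Det}(1-\hat K\vartheta)>0$. Also $I$ vanishes at coinciding arguments. Dominated convergence and (A) give
$$\lim_{L\to\infty}Q_L=\frac{\mathcal B[\vartheta]}{\operatorname{Det}(1-\hat K\vartheta)},\qquad \mathcal B[\vartheta]=\sum_m\frac1{m!}\int\prod_j\frac{\vartheta(h_j)dh_j}{2\pi}\,I(h). \tag{3.5}$$
By (3.4), $\mathcal B[s\vartheta]$ is entire in $s$. Until the end of section 3.3 we work order by order in $\vartheta$.

Each $I(h)$ is a Laurent polynomial in $\kappa$. At a given order we may thus take $\kappa$ so small that $|Z|<1$ throughout the strip. Then
$$Y_kY_l-ZX_kX_l=-\frac{\Omega_k\Omega_l}{Z-1}+\frac{Z(X_k-Y_k)(X_l-Y_l)}{Z-1},$$
and the last term is regular and integrates to zero. The permutation sum in (3.3) becomes proportional to $(\det\Omega)^2$.

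Let $r_i$ be the residue of $r$ at $z_i$. Partial fractions give
$$\frac1{\zeta-h_l}=\frac1{r(\zeta)}\sum_i\frac{r_i}{(\zeta-z_i)(z_i-h_l)},\qquad \frac1{r(w\pm ic)}=V_\pm(w). \tag{3.6}$$
Using this at $\zeta=z_j\pm ic$, we get $\det\Omega=\mathsf C(z,h)\,\mathcal D\prod_j(Z(z_j)-1)$, with
$$\mathcal D=\operatorname{Det}(1-K_\kappa\mathfrak m),\qquad K_\kappa(y)=\frac i{y+ic}-\frac{i\kappa}{y-ic},\qquad \mathfrak m(dw)=\frac{V_+(w)r(w)}{Z(w)-1}\frac{dw}{2\pi}. \tag{3.7}$$
The measure $\mathfrak m$ lives on a contour $\Gamma$ enclosing $\gamma$. The determinant is the Fredholm series of the kernel $K_\kappa(w-w')$ with respect to $\mathfrak m$. Note that $K_1=K$. We arrive at
$$\mathcal B=\sum_m\frac1{m!^2}\int\prod_j\frac{\vartheta(h_j)dh_j}{2\pi}\,\mathfrak n_Z(dz_j)\;\mathsf C(z,h)^2\,\Phi(\sigma),\qquad \Phi=W\mathcal D^2e^{\sigma(g)}, \tag{3.8}$$
where
$$\int\mathfrak n_Z(dz)=\int_{\mathbb R+i\delta}\frac{dz}{2\pi}\Big(1-\frac1{Z(z)}\Big)-\int_{\mathbb R-i\delta}\frac{dz}{2\pi}\big(Z(z)-1\big).$$

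In (3.8) the variables $z_j$ pass on both sides of the holes, so they are not yet particles. The double poles between the two lines carry the soft modes.

### 3.2 Summation of the soft modes

Freeze $Z$ in $\mathfrak n_Z$ to a fixed analytic function, bounded together with its inverse. Call the resulting sum (3.8) $\langle\Phi\rangle_Z$. Define
$$\Lambda=2\pi i\nu=\log\big(1+\vartheta(Z-1)\big),\qquad\sigma_\nu(f)=\int\nu f' . \tag{3.9}$$
Split $\Lambda=\Lambda_++\Lambda_-$ into parts analytic and decaying in the upper and lower half-planes. Put $\ell=\Lambda_+-\Lambda_-$, continued analytically to $\mathbb R+i\delta$. Let $\sigma_{p,h}$ be the functional $\sigma$ of the sets $p,h$, and abbreviate
$$\int_n=\frac1{n!^2}\int_{(\mathbb R+i\delta)^n}\!d^np\int_{\mathbb R^n}\!d^nh\;\prod_{j=1}^n\frac{(1-\vartheta(p_j))\,\vartheta(h_j)}{(2\pi)^2}. \tag{3.10}$$

**Lemma 1.** *To all orders in $\vartheta$,*
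$$\langle\Phi\rangle_Z=\sum_{n\ge0}\int_n\mathcal M_Z\,\Phi(\sigma_{p,h}+\sigma_\nu), \tag{3.11}$$
*where*
$$\mathcal M_Z=\mathsf C(p,h)^2\prod_j\Big[-\frac{(Z(p_j)-1)^2}{Z(p_j)}e^{\ell(p_j)-\ell(h_j)}\Big]\exp\Big[\int\frac{\nu Z'}{Z-1}-\frac12\iint\Big(\frac{\nu(y)-\nu(y')}{y-y'}\Big)^2\Big].$$
*The same holds for $\Phi$ multiplied by a polynomial in functionals $\sigma(f_a)$, with $f_a$ bounded and analytic in the strip.*

For exponential $\Phi$ this is a variant of the Borodin–Okounkov–Geronimo–Case formula [16].

*Proof.* First take $\Phi=e^{\sigma(f)}$, with $f-g$ analytic and of at most linear growth. We use the level-one $\widehat{sl}_2$ currents of two free chiral fermions [17]. With $\varpi(u,v)=\frac1{2\pi i}\int uv'$, their nonzero commutators are
$$[J_+(u),J_-(v)]=J_0(uv)+\varpi(u,v),\quad[J_0(u),J_\pm(v)]=\pm2J_\pm(uv),\quad[J_0(u),J_0(v)]=2\varpi(u,v).$$
The vacuum expectation of $m$ currents $J_+$ at points $h$ and $m$ currents $J_-$ at points $z$ is $(-4\pi^2)^{-m}\mathsf C(z,h)^2$. Operators further to the left have larger imaginary parts. Therefore
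$$\langle e^{\sigma(f)}\rangle_Z=\langle0|e^{J_-(\tilde v)}e^{J_+(u)}e^{J_-(v)}|0\rangle,\qquad u=\vartheta e^{-f},\quad v=(Z-1)e^f,\quad\tilde v=(Z^{-1}-1)e^f .$$

Since $e^\Lambda=1+uv$, we have the Gauss decomposition
$$e^{J_+(u)}e^{J_-(v)}=e^{J_-(\hat v)}\,e^{J_0(\Lambda)}\,e^{J_+(ue^{-\Lambda})}\,e^{\int\nu v'/v},\qquad\hat v=ve^{-\Lambda}, \tag{3.12}$$
as a formal series. To verify it, note that it holds at $u=0$, and compare the right logarithmic derivatives under a variation $\dot u$. The left side gives $J_+(\dot u)$. On the right, the variations of $\Lambda$, $\hat v$ and $ue^{-\Lambda}$ are $\hat v\dot u$, $-\hat v^2\dot u$ and $e^{-2\Lambda}\dot u$. The $J_-$ and $J_0$ terms cancel, leaving $J_+(\dot u)$ and the constant
$$\varpi(\Lambda,\dot\Lambda)-\varpi(\dot u,\hat v)=-\frac1{2\pi i}\int\dot\Lambda\,\frac{v'}v .$$
The scalar factor in (3.12) cancels this constant.

Next write $e^{J_0(\Lambda)}=e^{J_0(\Lambda_+)}e^{J_0(\Lambda_-)}e^{-\varpi(\Lambda_+,\Lambda_-)}$. By Fourier transformation, $-\varpi(\Lambda_+,\Lambda_-)$ is the double-integral term in $\mathcal M_Z$. Move $J_0(\Lambda_+)$ to the left and $J_0(\Lambda_-)$ to the right, where they annihilate the vacuum. What remains is $\langle0|e^{J_-(v_1)}e^{J_+(u_1)}|0\rangle$, with
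$$v_1=(\tilde v+\hat v)e^{2\Lambda_+}=(1-\vartheta)\frac{(Z-1)^2}Ze^{f+\ell},\qquad u_1=ue^{-\Lambda+2\Lambda_-}=\vartheta e^{-f-\ell}.$$
Expanding it, and using $v'/v=f'+Z'/(Z-1)$, gives (3.11).

Differentiation in $f$ extends (3.11) to $e^{\sigma(g)}$ times products of linear functionals of $\sigma$. It remains to expand $W\mathcal D^2$ in such products. We have
$$\log W=\int_0^\infty e^{-ck}\sigma(e^{iky})\sigma(e^{-iky})\frac{dk}k .$$
At order $\vartheta^M$, Fredholm terms of $\mathcal D$ beyond the $M$-th drop out. On the left this is because the rank is $m\le M$; on the right it follows from (3.16) below. Each remaining term is a contour integral of an analytic function of the exponents in (2.3). A factor $e^{-\epsilon w^2}$ in $\mathfrak m$, removed at the end, makes these integrals absolutely convergent. For small $\kappa$ all the Taylor series in $\sigma$ converge, with majorants polynomial in the rapidities. They can thus be integrated term by term against the Gaussian weights. ∎

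### 3.3 Back-flow

We now restore the dependence of $\mathfrak n_Z$ on $\sigma$. In this weight only, replace $\theta(y-w)$ by a trigonometric polynomial $\sum_af_a(y)\tilde f_a(w)$. Then $Z=Z_\alpha:=\kappa\exp(i\sum_a\alpha_a\tilde f_a)$, evaluated at $\alpha_a=\sigma(f_a)$.

The weight is entire in $\alpha$. Expand it at $\alpha=0$ and apply Lemma 1 to each term. On the right of (3.11), $\sigma(f_a)$ becomes $\alpha^0_a+\psi_a(\alpha)$, where
$$\alpha_a^0=\sigma_{p,h}(f_a),\qquad\psi_a=\int\nu_\alpha f_a'=O(\vartheta).$$
Let $A(\alpha)$ be the integrand of (3.11) for $Z_\alpha$. In multi-index notation we obtain
$$\sum_j\frac1{j!}\partial^j\big[A\,(\alpha^0+\psi)^j\big](0)=\sum_j\frac1{j!}\partial^j[A\psi^j](\alpha^0)=\frac{A(\alpha_*)}{\det(1-\partial\psi(\alpha_*))},\qquad\alpha_*=\alpha^0+\psi(\alpha_*). \tag{3.13}$$
The first equality is Taylor's formula. The second is the Lagrange–Good inversion formula [18].

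Now let the trigonometric polynomials tend to $\theta$, boundedly and locally uniformly in the strip. Fourier sums of $\theta(\epsilon^{-1}\sin\epsilon y)$, with $\epsilon\to0$, will do. Each order in $\vartheta$ converges by dominated convergence. The fixed point equation becomes
$$\boxed{\;Z(\lambda)=\kappa\exp\Big(i\sum_{j=1}^n[\theta(p_j-\lambda)-\theta(h_j-\lambda)]+i\!\int\! K(\lambda-y)\nu(y)\,dy\Big),\quad\nu=\frac{\log(1+\vartheta(Z-1))}{2\pi i}.\;} \tag{3.14}$$
The Jacobian in (3.13) becomes $\operatorname{Det}(1-\hat K\tilde\vartheta)$, with $\tilde\vartheta=\vartheta Z/(1+\vartheta(Z-1))$. Thus
$$\mathcal B[\vartheta]=\sum_{n\ge0}\int_n\frac{\mathcal M_Z\,\Phi(\sigma_{p,h}+\sigma_\nu)}{\operatorname{Det}(1-\hat K\tilde\vartheta)} . \tag{3.15}$$

### 3.4 Fredholm determinant

For $\sigma=\sigma_{p,h}+\sigma_\nu$, the function $r$ has poles at the $p_j$ and a jump across $\mathbb R$:
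$$r(y-i0)-r(y+i0)=r(y+i0)(e^{\Lambda}-1)=r(y+i0)\,\vartheta\,(Z-1).$$
The factor $Z-1$ cancels the denominator in (3.7). Collapsing $\Gamma$ gives
$$\mathfrak m=\vartheta(y)\varphi(y)\frac{dy}{2\pi}+\sum_j\frac{i\operatorname{Res}_{p_j}\varphi}{Z(p_j)-1}\,\delta_{p_j}, \tag{3.16}$$
$$\varphi(\lambda)=\prod_j\frac{(\lambda-p_j+ic)(\lambda-h_j)}{(\lambda-h_j+ic)(\lambda-p_j)}\exp\int\nu(y)\Big[\frac1{y-\lambda-ic}-\frac1{y-\lambda-i0}\Big]dy .$$
Define
$$\Theta=\prod_j(Z(p_j)-1)\operatorname{Det}(1-K_\kappa\mathfrak m),\qquad\tilde\Theta=\prod_j(Z(p_j)-1)\operatorname{Det}\big(1-(K_\kappa-\tfrac2c)\mathfrak m\big).$$
Neither is singular at $Z(p_j)=1$. Each order of (3.15) is therefore a Laurent polynomial in $\kappa$, and the restriction to small $\kappa$ can be dropped. Section 4 turns (3.15) into an identity between convergent series.

The momentum and energy of an excitation are
$$\Delta k=\sum_j(p_j-h_j)+\int\nu,\qquad\Delta\omega=\sum_j(p_j^2-h_j^2)+2\int y\,\nu(y)\,dy . \tag{3.17}$$

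To take $\beta\to0$, put $\chi(w)=\kappa r(w-ic)-r(w+ic)$, so that $\chi\,\mathfrak m=r\,dw/2\pi$ on $\Gamma$. At infinity $r=1+\Delta k/w+\dots$. The residues outside $\Gamma$ give
$$(1-K_\kappa\mathfrak m)\chi=\kappa-1,\qquad\int\chi\,\mathfrak m=i\Delta k .$$
The determinant formula for a rank-one perturbation then yields
$$\big(\kappa-1+2i\Delta k/c\big)\,\Theta=(\kappa-1)\,\tilde\Theta . \tag{3.18}$$

At $\beta=0$ we have $\operatorname{Im}\nu\ge0$ (section 4.1), so $\Delta k\neq0$ for $n\ge1$. Hence $\Theta\to0$ and $\Delta k\,\Theta/\beta\to(c/2)\tilde\Theta$. For $n=0$ we have $\nu=\beta\rho+O(\beta^2)$ and $\mathcal D\to\operatorname{Det}(1-\hat K\vartheta)$. This term contributes $D^2$ to (2.5).

### 3.5 Final result

Set $\kappa=1$. Collecting the factors of (3.5) and (3.15), the squared thermodynamic form factor with $n$ pairs is
$$\boxed{\begin{aligned}\mathcal F_n(p,h)={}&\frac{c^2}4\,\mathsf C(p,h)^2\prod_{j,l}\frac{(p_j-h_l+ic)(h_l-p_j+ic)}{(p_j-p_l+ic)(h_j-h_l+ic)}\;\prod_j\frac{-e^{\mathcal L(p_j)-\mathcal L(h_j)}}{Z(p_j)}\\&\times\frac{\tilde\Theta^2\,e^{\mathcal A}}{\operatorname{Det}(1-\hat K\vartheta)\operatorname{Det}(1-\hat K\tilde\vartheta)} .\end{aligned}} \tag{3.19}$$
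Here
$$\mathcal L(\lambda)=c\,\mathrm{PV}\!\!\int\frac{\nu(y)K(y-\lambda)}{y-\lambda}dy,$$
$$\mathcal A=\int\frac{\nu Z'}{Z-1}-\frac12\iint\Big(\frac{\nu(y)-\nu(y')}{y-y'}\Big)^2-\iint\frac{\nu(y)\nu(y')}{(y-y'+ic)^2}. \tag{3.20}$$
The function $\mathcal L$ combines $\ell$ with the cross terms of $W$, and is continued analytically from the real axis to the $p_j$.

**Theorem.** *Let $c>0$. Assume (A), (B) and $\sup_{\mathbb R}\vartheta<1/2$, and take $\delta>0$ small enough. For all $n$, $p\in(\mathbb R+i\delta)^n$ and $h\in\mathbb R^n$, equation (3.14) with $\kappa=1$ has exactly one bounded continuous solution with $\operatorname{Im}\nu\ge0$. For real $x$ and $-\tau_0<\operatorname{Im}t<0$,*
$$\lim_{L\to\infty}C_L(x,t)=D^2+\sum_{n\ge1}\int_n\mathcal F_n(p,h)\,e^{ix\Delta k-it\Delta\omega}, \tag{3.21}$$
*with $\int_n$ defined in (3.10). The $n$-th term is bounded by $Ce^{-bn^{5/4}}$.*

*Without the condition $\sup\vartheta<1/2$, the following holds. Evaluate the right side of (3.21) for the filling $s\vartheta$, with $0\le s<1/(2\sup\vartheta)$, and multiply it by $\operatorname{Det}(1-s\hat K\vartheta)$. The result extends to an entire function of $s$, whose value at $s=1$ is $\operatorname{Det}(1-\hat K\vartheta)\lim C_L$.*

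The maximum principle for the Yang–Yang equation bounds a thermal filling by the fugacity. So (3.21) applies to every thermal filling with fugacity below 1/2, at any temperature and coupling.

To compare with [2], write $Z=e^{-2\pi iF}$ and $\tilde F=-\nu$. Then (3.14) is the usual back-flow equation, except that the product $\vartheta F$ is replaced by
$$\tilde F=\frac i{2\pi}\log\big(1+\vartheta(e^{-2\pi iF}-1)\big)=\vartheta F-i\pi\vartheta(1-\vartheta)F^2+\dots$$
The two agree only to first order in $F$, or when $\vartheta$ is 0 or 1. There are three further changes:

- The entropy factor of [2] is absent, and one Gaudin determinant is replaced by the Jacobian $\operatorname{Det}(1-\hat K\tilde\vartheta)$.
- The kernel of [2] contains $\sin(\pi\vartheta F)/\sin(\pi F)$, which has poles at nonzero integer $F$. In (3.16) the corresponding ratio is simply $\vartheta$.
- The finite part integral is replaced by a particle contour passing above the holes. The $\mathcal F_n$ are complex, rather than squared moduli.

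## 4 Convergence of the expansion

### 4.1 The back-flow equation

Let $\vartheta_*=\sup\vartheta<1/2$. With $\vartheta$ replaced by $s\vartheta$, equation (3.14) reads
$$\Lambda=T(\Lambda):=\log\big(1+s\vartheta(\kappa Z_0e^{\hat K\Lambda}-1)\big),\qquad Z_0(\lambda)=\prod_je^{i\theta(p_j-\lambda)-i\theta(h_j-\lambda)} .$$
The key fact is that $|Z_0(\lambda)|\le1$ for $0\le\operatorname{Im}\lambda\le\delta$, whatever $n$ is.

Choose $\epsilon>0$ with $\vartheta_*e^{2\epsilon}<1-\vartheta_*$. Consider the bounded continuous functions on $\mathbb R$ with $\sup\operatorname{Re}\Lambda<\epsilon$. On this domain $|e^{\hat K\Lambda}|\le e^\epsilon$, because $\hat K$ is an average. For $s\in[0,1]$ and $\kappa$ near 1, the argument of the logarithm has

- real part at least $1-\vartheta_*-\vartheta_*e^{2\epsilon}>0$, and
- modulus at most $1+\vartheta_*(|\kappa|e^\epsilon-1)<e^\epsilon$.

These strict inequalities persist for $s$ in a complex neighbourhood $\mathcal U$ of $[0,1]$.

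Thus $T$ maps the domain holomorphically into a bounded set at positive distance from its boundary. By the Earle–Hamilton theorem [19], such a map has a unique fixed point $\Lambda_*$, which is the limit of its iterates. The fixed point is therefore analytic in the parameters. For $\kappa=s=1$ the set $\operatorname{Re}\Lambda\le0$ is invariant, so $\operatorname{Im}\nu\ge0$.

For a small fixed $\eta>0$, the map $T+\eta(T-\Lambda_*)$ also sends the domain into a bounded part of itself and fixes $\Lambda_*$. Cauchy's estimate for its iterates bounds the spectral radius of $T'(\Lambda_*)=\tilde\vartheta\hat K$ by $1/(1+\eta)$. Since $|\tilde\vartheta|\le C\vartheta$, the moduli of the eigenvalues have a bounded sum. Hence
$$|\operatorname{Det}(1-\hat K\tilde\vartheta)|^{-1}\le C .$$

Off the real axis, $\vartheta$ and $\hat K\Lambda$ change by $O(\delta)$. For $\delta\le\delta_0$ small enough, $Z$, $\Lambda$ and $Z_0/Z$ therefore stay bounded for $0\le\operatorname{Im}\lambda\le\delta$. On $\mathbb R$ we have $|\nu|\le C\vartheta$, $|Z'|\le Cn$ and $|\nu'|\le Cn(\vartheta+|\vartheta'|)$. Splitting the singular integrals at distance $1/n$ gives
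$$|\mathcal A|\le Cn,\qquad|\mathcal L|\le C\log2n,\qquad|\text{exponent in }\varphi|\le C\log2n . \tag{4.1}$$

### 4.2 A Coulomb gas estimate

Both series are controlled by one inequality. Log-gas bounds were used by Kozlowski [20] to prove convergence of a vacuum form factor series.

**Lemma 2.** *Let $1\le m\le M$, $M\ge2$ and $\delta=\delta_0M^{-1/2}$ with $\delta_0\le c/8$. Let $h_1,\dots,h_m$ be real and $z_j=\xi_j+iy_j$ with $y_j\in\{0,\pm\delta\}$. Let $\eta_j\in\{0,\pm1\}$, with $\eta_j\ne0$ whenever $y_j=0$. Put $Z_0=e^{i\sigma(\theta(\cdot-w))}$, $R^2=m^{-1}\sum_j\xi_j^2$ and*
$$U=\prod_{y_j=\delta}\max(1,|Z_0(z_j)|^{-1})\prod_{y_j=-\delta}\max(1,|Z_0(z_j)|).$$
*Then*
$$|WU|^{1/2}\,\Big|\det\frac1{z_j+i\eta_jc-h_l}\Big|\le\exp\Big(CM\log^2M-\frac{b\,\delta m^2}{1+R^2}\Big).$$

*Proof.* For $k>0$ put $q=e^{-ck}$ and
$$A_\eta=\sum_{\eta_j=\eta}e^{ik\xi_j}-\delta_{\eta0}\sum_je^{ikh_j},\qquad\mathfrak A^2=\sum_\eta|A_\eta|^2,\qquad N_\pm=\sum_{\eta_j=0,\ y_j=\pm\delta}e^{ik\xi_j},$$
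and $\mathfrak N^2=|N_+|^2+|N_-|^2$. We shall use
$$\log|\xi+iy|=\int_0^\infty\big(e^{-k}-e^{-k|y|}\cos k\xi\big)\frac{dk}k,\qquad K(\xi)=2\int_0^\infty q\cos k\xi\,dk .$$

*The determinant.* Place charges $\varepsilon_\alpha=+1$ at the points $z_j+i\eta_jc$ and $\varepsilon_\alpha=-1$ at the $h_l$. Call these points $w_\alpha$. By Cauchy's formula,
$$\log|\det|=\tfrac12\sum_{\alpha\neq\alpha'}\varepsilon_\alpha\varepsilon_{\alpha'}\log|w_\alpha-w_{\alpha'}| .$$
Add $M^{-2}$ to every vertical distance. Like-charge terms increase. Opposite charges are at least $\delta$ apart, so their terms change by $O(1/\delta)$ in total. Including the diagonal costs $O(M\log M)$. Therefore
$$\log|\det|\le CM\log M-\frac12\int_0^\infty e^{-k/M^2}\mathcal E(k)\frac{dk}k,$$
$$\mathcal E=\sum_{\alpha,\alpha'}\varepsilon_\alpha\varepsilon_{\alpha'}e^{-k|\operatorname{Im}(w_\alpha-w_{\alpha'})|}e^{ik\operatorname{Re}(w_\alpha-w_{\alpha'})}\ge0 .$$
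We discard $k>k_1=1+(4/c)\log M$, and replace $e^{-k/M^2}$ by 1 at a cost $O(\log M)$.

Expand $\mathcal E$ to first order in $\delta$, assigning the holes to the level $\eta=0$ with $y=0$. Between different levels, every first-order term contains a factor $A_\eta$ or its conjugate. Within a level, use
$$|y-y'|=\delta\sum_\pm\big(1_\pm+1'_\pm-2\cdot1_\pm1'_\pm\big),$$
where $1_\pm$ and $1'_\pm$ are the indicators of $y=\pm\delta$ and $y'=\pm\delta$. The terms linear in the indicators again contain a factor $A_\eta$, and the products give positive squares. Hence
$$\mathcal E\ge\sum_{\eta,\eta'}q^{|\eta-\eta'|}A_\eta\bar A_{\eta'}+2k\delta\,\mathfrak N^2-Ck\delta M\mathfrak A-Ck^2\delta^2M^2 .$$

*The factor $W$.* The first order in $\delta$ cancels by symmetry, so
$$\log|W|=\int_0^\infty q\,\Big|\sum_\eta A_\eta\Big|^2\frac{dk}k+O(M).$$

*The factor $U$.* We have $\log|e^{i\theta(\xi+iy)}|=-yK(\xi)+O(\delta^3)$. Thus
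$$\log|Z_0(z_j)|=y_j\sum_l\big[K(\xi_j-\xi_l)-K(\xi_j-h_l)\big]-\sum_ly_lK(\xi_j-\xi_l)+O(M\delta^3).$$
The first sum is at most $C\int q\mathfrak A\,dk$ in modulus. In the second, points on the opposite line have a favourable sign for $U$ and can be dropped. Same-line pairs with at least one $\eta\neq0$ contribute at most $C\delta M\int q\mathfrak A\,dk$ in total, because $K>0$. This leaves
$$\tfrac12\log U\le\int_0^\infty q\,\big(\delta\,\mathfrak N^2+C\delta M\mathfrak A\big)\,dk+O(M^{1/2}).$$

*Combining the three.* In the last two bounds the range $k>k_1$ contributes $O(1)$. Moreover
$$\sum_{\eta,\eta'} q^{|\eta-\eta'|}A_\eta\bar A_{\eta'}-q\Big|\sum_\eta A_\eta\Big|^2=(1-q)\big(\mathfrak A^2-2q\operatorname{Re}A_1\bar A_{-1}\big)\ge(1-q)^2\mathfrak A^2 .$$
The logarithm of the left side of the lemma is therefore at most
$$CM\log^2M+\int_0^{k_1}\Big[-\frac{(1-q)^2\mathfrak A^2}{2k}-\delta(1-q)\mathfrak N^2+C\delta M\mathfrak A\Big]dk .$$
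For $k<1/M$ the last term contributes $O(M^{1/2})$. For $k>1/M$, complete the square with half of the first term. The cost is $C\delta^2M^2\int_{1/M}^{k_1}k(1-q)^{-2}dk=O(M\log^2M)$.

Of the remaining negative terms, keep only the range $k\le(1+R^2)^{-1/2}$. There the integrand is at most
$$-b\,\delta k\,|A_1+A_{-1}+N_++N_-|^2=-b\,\delta k\,\Big|\sum_je^{ik\xi_j}\Big|^2\le-b\,\delta k\,m^2/4 .$$
Integration over $k$ proves the lemma. ∎

For $m=M$ and any fixed $a>0$, the arithmetic-geometric mean inequality gives
$$CM\log^2M-\frac{b\,\delta M^2}{1+R^2}-aMR^2\le C'-b'M^{5/4}. \tag{4.2}$$

### 4.3 Proof of the theorem

*The bound (3.4).* The case $m=1$ is immediate. For $m\ge2$, move all contours together to $\delta=\delta_0m^{-1/2}$. This is allowed by (3.1), and $L\delta\to\infty$ uniformly because $m\le N=O(L)$.

By (3.1) and $Z\mathfrak a_z=\mathfrak a_\lambda$, the coefficients of $XX$, $XY$ and $YY$ in (3.2) are bounded by $C\max(1,|Z_0|^{\mp1})$ on the line $\mathbb R\pm i\delta$. Splitting $X$ and $Y$ into simple fractions writes the permutation sum as at most $9^m$ products of two determinants of the type in Lemma 2. Their coefficients are bounded by $C^mU$.

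Apply the lemma to both determinants. We have $|e^{g(z_j)}|\le Ce^{-\tau\xi_j^2/2}$ and $|e^{-g(h_j)}|\le Ce^{\tau'h_j^2}$. Half of the Gaussian in $\xi$ is used in (4.2), and the other half is integrated. This proves (3.4), and hence (3.5).

*Convergence of (3.15).* The $n=0$ term is analytic and bounded by section 4.1. For $n\geq1$, expand each of the two factors $\Theta$ in its Fredholm series, with $l$ and $l'$ real integration variables respectively.

Apply (3.6) to the sets $z=(p,y_1+\epsilon,\dots,y_l+\epsilon)$ and $(h,y_1,\dots,y_l)$, and let $\epsilon\to0$. Together with $\kappa V_+=ZV_-$, this writes $\mathsf C(p,h)$ times the $l$-th Fredholm term as
$$\frac1{l!}\int\prod_a\vartheta(y_a)\,dy_a$$
of a sum of at most $3^{n+l}$ determinants of the type in Lemma 2. They have size $n+l$, and $\eta\ne0$ at the points $y_a$. By section 4.1 their coefficients are at most $(Cn^C)^{n+l}$. The added points change neither $W$ nor $U$, and $\prod_j|Z(p_j)|^{-1}\le C^nU$.

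At fixed $n$ and $\delta$, Hadamard's inequality lets us exchange the sums over $l,l'$ with the integrals. In the term $(n,l,l')$, move all the $p_j$ together to height $\delta_0M^{-1/2}$, where $M=n+\max(l,l')$. The integrand is analytic along this deformation by section 4.1.

Apply Lemma 2 to both determinants, and use (4.1) for the other factors. For the larger determinant, $e^{g(p_j)}$ and $\vartheta(y_a)$ supply the Gaussian needed in (4.2). The holes are integrated against $\vartheta(h)e^{\tau'h^2}$. The term is thus at most $Ce^{-bM^{5/4}}$. Summing over $l,l'$ bounds the $n$-pair term by $Ce^{-bn^{5/4}}$, uniformly for $s\in\mathcal U$.

*Conclusion.* The right side of (3.15), with filling $s\vartheta$, is now an analytic function on $\mathcal U$. By section 3 it has the same Taylor series at $s=0$ as the entire function $\mathcal B[s\vartheta]$. The two therefore agree at $s=1$.

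All limits are uniform in complex neighbourhoods of $\beta=0$ and of $x$, so they commute with the operations in (2.5). Section 3.4 then gives (3.21).

Neither (3.4) nor (3.5) used $\vartheta_*<1/2$. Applying the rest of the argument to $s\vartheta$ gives the last assertion of the theorem. ∎

## 5 Dynamical structure factor in limiting cases

We now check the one-pair form factor against known results. Put $u=p-h$.

**Low density.** As $\vartheta\to0$ we have $\nu\to0$, $Z(p)=e^{i\theta(u)}$ and $\tilde\Theta=Z(p)-1$. Therefore
$$\mathcal F_1=\frac{u^2+c^2}{u^2}\,\sin^2\frac{\theta(u)}2=1 .$$
This is the value for a single free particle, as the f-sum rule requires. The low density formula of [2] has $(\theta(u)/2)^2$ in place of $\sin^2(\theta(u)/2)$ and tends to $\pi^2/4$ at large $u$. The correction is thus visible already at leading order in the density.

**Small momentum.** Let $\mathcal T=(1-\hat K\vartheta)^{-1}K$, and let $\tilde{\mathcal T}$ be the same kernel with $K$ replaced by $K-2/c$ throughout. To first order in $u$, we have $Z(p)-1=iu\,\mathcal T(h,h)$ and $\operatorname{Res}_p\varphi=u$. The rank-one formulas
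$$\mathcal T-\tilde{\mathcal T}=\frac{2}{c}\,\frac{2\pi\rho_t\otimes2\pi\rho_t}{1+2D/c},\qquad\operatorname{Det}\Big(1-\frac{(K-2/c)\vartheta}{2\pi}\Big)=\Big(1+\frac{2D}c\Big)\operatorname{Det}(1-\hat K\vartheta)$$
give $\tilde\Theta\simeq(2iu/c)(2\pi\rho_t(h))^2\operatorname{Det}(1-\hat K\vartheta)$. Hence
$$\mathcal F_1\to(2\pi\rho_t(h))^4,\qquad\Delta k\simeq2\pi\rho_t(h)\,u .$$
The one-pair term then has weight $\rho(1-\vartheta)(2\pi\rho_t)^2$ per unit rapidity. This is the result of [3] and of generalized hydrodynamics [21].

**Expansion in $1/c$.** At fixed rapidities, $\nu=u\vartheta/(\pi c)+O(c^{-2})$ and $\log Z(p)=(2iu/c)(1+2D/c)+O(c^{-3})$. Each determinant in the denominator of (3.19) equals $1-2D/c+O(c^{-2})$. Thus
$$\mathcal F_1=1+\frac{8D}c+\frac{2u^2}{\pi c}\,\mathrm{PV}\!\!\int\frac{\vartheta(y)\,dy}{(y-p)(y-h)}+O(c^{-2}),$$
while $\mathcal F_n=O(c^{2-2n})$. For even $\vartheta$, to this order,
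$$S(k,\omega)=\frac{\vartheta(h)(1-\vartheta(p))\,\mathcal F_1}{2|k|},\qquad k=(1+2D/c)\,u,\quad\omega=p^2-h^2 .$$
Inserting a Fermi step in this expression returns the zero temperature formula of Brand and Cherny [22].

At the next order, for real $p,h$, one finds $\operatorname{Im}\nu=\vartheta(1-\vartheta)u^2/(\pi c^2)$. The soft modes give the pair a complex momentum and energy, which a real back-flow cannot produce.

## 6 Conclusions

We have derived the thermodynamic particle-hole form factors of the density operator from the finite-volume spectral sum, with no assumption on the soft modes. Their expansion converges faster than exponentially and does not depend on the representative state.

Convergence of the expansion itself is proved only for $\sup\vartheta<1/2$. Above this value the logarithm in (3.14) is no longer protected from zeros, and we obtain the correlator only by analytic continuation in the filling. Real times are reached as boundary values from $\operatorname{Im}t<0$. A directly convergent expansion for the degenerate gas, where the contours should have to avoid those zeros, remains open.
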